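\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\On}{{\sf on}}
\newcommand{\Off}{{\sf off}}
\newcommand{\New}{{\sf new}}

\numberwithin{equation}{section}

\begin{document}

\title{Counting Persistence Modules on Commutative Grids Is Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of persistence modules over $\F_q$ with a given dimension vector on a two-parameter grid, regarded as a commutative ladder with several rails. For quivers without relations, wild ones included, this number is a polynomial in $q$ by Kac's theorem. On a grid, the count weighted by automorphisms is still a rational function of $q$. We prove that the unweighted counts are nevertheless universal. The number of $\F_q$-solutions of any system of integer polynomial equations in $m$ unknowns is a linear combination of these counts, with coefficients rational in $q$, and $O(m)$ rails suffice. In particular, Kac's theorem fails for two-parameter persistence. There is a dimension vector for which no finite list of polynomials gives the number of indecomposables, even over prime fields. The case of exactly two rails remains open.
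\end{abstract}

\noindent\textbf{Keywords} Persistence Module, Commutative Ladder, Multiparameter Persistence, Kac Polynomial, Universality

\section{Introduction}\label{sec:introduction}

A persistence diagram is a function on the set of indecomposable persistence modules. For $\A_n$ quivers this set consists of the intervals \cite{gabriel}. Escolar and Hiraoka \cite{eh} determined it for commutative ladders of length at most four, as the vertex set of a finite Auslander-Reiten quiver. In both cases the answer is a combinatorial list which makes no reference to the coefficient field.

Longer ladders are representation-infinite \cite{eh}, and large two-parameter grids are wild (see \cite{bl}). Wildness, however, does not prevent an enumeration which is uniform in the field. For every quiver without relations, Kac \cite{kac} proved that the number of absolutely indecomposable representations over $\F_q$ with a given dimension vector is a polynomial in $q$.

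In this paper, we show that two-parameter persistence has no enumeration of this kind, and we determine what replaces it. Over a ring of rational functions of $q$, the numbers of persistence modules span exactly the same space as the point counts of all schemes of finite type over $\Z$.

\subsection{Motivations}\label{sec:motivations}

The indecomposables in \cite{eh} are identified by their dimension vectors. Once the ladder is long enough, one dimension vector can carry many indecomposables, and the first thing to ask is how many. The simplest continuous families, such as the one found by Carlsson and Zomorodian \cite{cz}, are parametrized by a cross-ratio and have a polynomial number of members.

There are two further reasons to expect polynomials. First, grids have global dimension at most two, and Kac's theorem extends to the canonical algebras, which also have global dimension two \cite{ps}. Second, if each isomorphism class is weighted by the reciprocal of the order of its automorphism group, then the count on any grid is a rational function of $q$ (Proposition \ref{prop:mass}).

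The second fact also explains the difficulty. Wildness lets us embed complicated families among the modules with some dimension vector. But a count involves \emph{all} the modules with that dimension vector, and in the weighted count the arithmetic of any embedded family is cancelled by its complement. Anything that survives in the unweighted count must come from the way the automorphism groups vary.

\subsection{Approach}\label{sec:approach}

By Burnside's lemma, counting isomorphism classes amounts to counting modules together with an automorphism. We use the Jordan blocks of this automorphism as an additional direction. Suitable linear combinations of counts force all the blocks to have the same size. A sequence of flags, one for each rail, then unfolds into a planar array of flags in $\F_q^6$.

Such an array imposes conditions only between neighbors, whereas a general system of equations needs crossings. We obtain a crossing as a linear combination of planar configurations. Two points of a projective plane, placed on opposite sides of a barrier, are required to be fixed by one projectivity. Interpolation retains only the projectivities with a single fixed point, and so the two points must coincide.

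\subsection{Main Results}\label{sec:mainresults}

We obtain the following results.
\begin{enumerate}[(i)]
\item The number of solutions of any system of integer polynomial equations in $m$ unknowns is a linear combination of numbers of persistence modules on ladders with $O(m)$ rails. Only the dimension vectors of the modules are prescribed (Theorem \ref{thm:main}).
\item For one fixed number of rails, the numbers of indecomposables are not all piecewise rational in $q$. This holds on the powers of any given prime, and also on the set of primes. Moreover, they cannot all be expressed polynomially through finitely many functions of $q$ (Theorem \ref{thm:kac}).
\end{enumerate}
The number of rails in (ii) is a large constant which we do not optimize. Our results therefore do not decide whether Kac's theorem holds for the ladders with two rails studied in \cite{eh}.

Section \ref{sec:preliminaries} introduces the counting functions. The theorems are stated in Section \ref{sec:statements}. Sections \ref{sec:flags} and \ref{sec:recipe} pass from persistence modules to sequences of flags and then to arrays of flags, and Section \ref{sec:crossing} constructs the crossing. The proofs are completed in Section \ref{sec:proofs}.

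\subsection{Related Works}\label{sec:related}

Carlsson and Zomorodian \cite{cz} showed that multiparameter persistence has no complete discrete invariant. Buchet and Escolar \cite{be} realized indecomposables of arbitrarily large dimension, and Hiraoka and Yahiro \cite{hy} studied the irreducible components of the representation varieties of grids. These results are compatible with polynomial counts. The closest results on enumeration known to us are the positive ones of Kac \cite{kac} and of Plamondon and Schiffmann \cite{ps}.

Several ideas below come from other works. The use of Burnside's lemma follows Kac. The formulation of universality as a statement about a linear span of counting functions, and the use of interpolation to isolate strata, follow Belkale and Brosnan \cite{bb}. The encoding of equations by points and lines is von Staudt's construction, as used by Mn\"ev \cite{mnev}. Planar configurations of flags appear in the works of Treumann, Zaslow, and Casals \cite{tz,weaves}, and the converter in Section \ref{sec:crossing} is modeled on the parallel transport on their branched covers. The idea of seeking a crossing in the linear span of planar diagrams comes from the theory of quantum symmetries of graphs \cite{mr}. Apart from standard facts stated where they are used, our proofs are self-contained.

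\section{Preliminaries}\label{sec:preliminaries}

\subsection{Commutative Ladders of Height $h$}

\begin{definition}
The \emph{commutative ladder of height $h$ and length $n$} is the grid $\{1,\dots,n\}\times\{0,\dots,h-1\}$, with arrows pointing right and up, and with all squares commutative. Its rows are called \emph{rails}. A \emph{persistence module} is a finite dimensional representation of it.
\end{definition}

For $h=2$ these are the equioriented ladders of \cite{eh}. A persistence module is the same thing as a sequence
\[
C_1\longrightarrow C_2\longrightarrow\cdots\longrightarrow C_n
\]
of morphisms between its columns, which are representations of the equioriented $\A_h$ quiver. The \emph{rank vector} of such a morphism is the dimension vector of its image.

\subsection{Counting Functions}\label{sec:counting}

Let $d$ be a dimension vector. We denote by $M_d(q)$, $I_d(q)$, and $A_d(q)$ the numbers of isomorphism classes of all, of indecomposable, and of absolutely indecomposable persistence modules over $\F_q$ with dimension vector $d$. The Krull-Remak-Schmidt theorem and Galois descent give the standard identities (see \cite{kac})
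\begin{align}
M_d(q)&=\sum_{(m_e):\ \sum m_e e=d}\ \prod_{e\neq0}\binom{I_e(q)+m_e-1}{m_e},\label{eq:ks}\\
I_d(q)&=\sum_{k\mid d}\frac1k\sum_{j\mid k}\mu(k/j)\,A_{d/k}(q^j),\label{eq:descent}
\end{align}
where $\mu$ is the M\"obius function.

Let $R\subset\Q(q)$ be the ring of rational functions with no pole at any integer $q\geq2$. It is a localization of $\Q[q]$, so it is Noetherian. The orders of general linear groups and the numbers of partial flags of a given type are units of $R$. We write $\GL_N=\GL_N(\F_q)$.

\begin{definition}
We denote by $\Sp_h$ the $R$-span of the functions $M_d$, where $d$ ranges over the dimension vectors on ladders of height $h$ and arbitrary length. The span is taken among the $\Q$-valued functions on the set of prime powers.
\end{definition}

Adding a zero rail shows that $\Sp_h\subset\Sp_{h+1}$.

A function $f$ is \emph{piecewise rational} on a set $P$ of prime powers if there are $f_1,\dots,f_s\in\Q(q)$ such that, for each $q\in P$, the value $f(q)$ is one of the values $f_i(q)$. The choice of $i$ may depend on $q$ in any way. These functions form an $R$-algebra, which contains all functions that are polynomial on residue classes.

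The following observation is included for comparison, and is not used in the proofs.

\begin{proposition}\label{prop:mass}
For every $d$, the sum of $1/|\Aut(V)|$ over the isomorphism classes of persistence modules $V$ with dimension vector $d$ belongs to $R$.
\end{proposition}
\begin{proof}
Grouping the modules by the isomorphism classes of their columns, we write the sum as
\[
\sum_{[C_1],\dots,[C_n]}\frac{\prod_{i=1}^{n-1}|\Hom(C_i,C_{i+1})|}{\prod_{i=1}^n|\Aut(C_i)|}.
\]
Each $[C_i]$ is given by a barcode, so the index set is finite and independent of $q$. Each numerator is a fixed power of $q$. Each denominator is a fixed power of $q$ times orders of general linear groups.
\end{proof}

We consider two questions about the unweighted counts.
\begin{enumerate}[(Q1)]
\item Which functions of $q$ are spanned by the numbers $M_d$?
\item Are the numbers of indecomposables polynomial, or at least piecewise rational?
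\end{enumerate}
Both are answered in the next section.

\section{Counting Persistence Modules on Commutative Ladders}\label{sec:main}

\subsection{Universality of the Counts}\label{sec:statements}

\begin{theorem}\label{thm:main}
There is a positive integer $c$ with the following property. Let $Y$ be a finite system of polynomial equations with integer coefficients in $m\geq1$ unknowns. Then there are dimension vectors $d_1,\dots,d_s$ on commutative ladders of height $cm$, and $r_1,\dots,r_s\in R$, such that
\[
|Y(\F_q)|=\sum_{i=1}^s r_i(q)\,M_{d_i}(q)
\]
for every prime power $q$. Consequently, when all heights are allowed, the following coincide:
\begin{enumerate}[{\rm (a)}]
\item the $R$-span of the functions $M_d$;
\item the $R$-algebra generated by the functions $I_d$;
\item the $R$-span of the functions $|X(\F_q)|$, where $X$ is a scheme of finite type over $\Z$.
\end{enumerate}
\end{theorem}

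Taking $m=2$, we obtain all plane curves at one fixed height. This answers (Q2) in the negative.

\begin{theorem}\label{thm:kac}
The following hold on the commutative ladders of height $2c$.
\begin{enumerate}[{\rm (i)}]
\item For every prime $p$, some $A_d$ is not piecewise rational on the powers of $p$.
\item Some $I_d$ is not piecewise rational on the set of primes.
\item No finitely generated $R$-algebra of functions contains all the $I_d$.
\end{enumerate}
\end{theorem}

The proofs are given in Section \ref{sec:proofs}. In the three preparatory subsections, every linear combination is finite and is chosen independently of the field.

\subsection{From Persistence Modules to Sequences of Flags}\label{sec:flags}

We first show that prescribing the ranks of horizontal maps does not enlarge the span.

\begin{lemma}\label{lem:ranks}
Fix a dimension vector of height $h$, and prescribe the rank vectors of some of the morphisms $C_i\to C_{i+1}$. Then the number of isomorphism classes of persistence modules with these data belongs to $\Sp_h$.
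\end{lemma}
\begin{proof}
We use induction on $\sum3^{|\rho|}$, where $\rho$ runs over the prescribed rank vectors and $|\rho|$ is the sum of the entries. If no rank vector is prescribed, the number is some $M_d$.

Suppose that $C_i\to C_{i+1}$ has prescribed rank vector $\rho$, and insert its image as a new column. This gives a bijection with the isomorphism classes on a longer ladder in which the new column has dimension vector $\rho$ and both adjacent morphisms have rank vector $\rho$. The rank vectors of these two morphisms are automatically at most $\rho$, entrywise. For each of them we can therefore substitute
\[
[\text{rank vector}=\rho]=1-\sum_{\rho'\leq\rho,\ \rho'\neq\rho}[\text{rank vector}=\rho'],
\]
where square brackets denote indicator functions. In each resulting term, $\rho$ has been replaced by at most two prescribed rank vectors, each with a smaller sum of entries. The induction hypothesis applies to these terms.
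\end{proof}

A \emph{flag} in an $N$-dimensional space means a complete flag $F=(F^0\subset\dots\subset F^N)$, with $\dim F^j=j$. For $J\subset\{1,\dots,N-1\}$, two flags \emph{agree on $J$} if their $j$-dimensional members are equal for all $j\in J$.

\begin{lemma}\label{lem:sequences}
Let $J_1,\dots,J_T\subset\{1,\dots,N-1\}$. Consider the sequences $(F_0,\dots,F_T)$ of flags in $\F_q^N$ such that $F_{t-1}$ and $F_t$ agree on $J_t$ for each $t$. The number of $\GL_N$-orbits on these sequences belongs to $\Sp_{T+1}$.
\end{lemma}
\begin{proof}
Put $\bar J_t=J_t\cup\{0,N\}$. We construct a dimension vector $d(x,t)$ with rails $t=0,\dots,T$ such that:
\begin{enumerate}[(a)]
\item each rail is nondecreasing and takes exactly the values $0,\dots,N$;
\item for each $t\geq1$ and each $x$, there is $j\in\bar J_t$ with $d(x,t-1)\leq j\leq d(x,t)$;
\item for each $t\geq1$ and $j\in J_t$, there is $x$ with $d(x,t-1)=d(x,t)=j$.
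\end{enumerate}
Start with the rail $0,1,\dots,N$. Given the rails below $t$, set $d(x,t)=\sigma(d(x,t-1))$, where $\sigma(j)$ is the least element of $\bar J_t$ which is at least $j$. To supply the missing values, take each $j\in\bar J_t$ with $j<N$, and the last column with $d(x,t-1)=j$. Insert copies of this column after it, and give them the values $j+1,\dots,\sigma(j+1)-1$ on rail $t$. Then (a)--(c) hold up to rail $t$.

Consider the modules with dimension vector $d$ in which all maps are injective. Such a module is a family of subspaces of the upper right space $\F_q^N$. By (a), rail $t$ is a flag $F_t$ with repetitions. By (b) and (c), the inclusions from rail $t-1$ to rail $t$ hold if and only if $F_{t-1}$ and $F_t$ agree on $J_t$. Hence the orbits in the statement correspond to the isomorphism classes of these modules.

It remains to express the vertical injectivity by horizontal conditions. Let $V$ have dimension vector $d$ and injective horizontal maps, and let $C$ be its last column. Let $Z$ be the largest subrepresentation of $C$ which vanishes on the top rail. It consists of the kernels of the maps to the top rail, so all maps of $V$ are injective if and only if $Z=0$.

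Count, with sign $(-1)^k$, the isomorphism classes of such $V$ equipped with a chain of subrepresentations
\[
0\subsetneq Z_1\subsetneq\dots\subsetneq Z_k\subset Z,\qquad k\geq0.
\]
When $Z\neq0$, adding or deleting the term $Z$ is a sign-reversing involution on isomorphism classes. When $Z=0$, only the empty chain occurs. Thus the signed count is the number of orbits.

Giving a chain is equivalent to appending the columns $C/Z_1,\dots,C/Z_k$ to $V$, joined by surjections. The conditions that the inclusions be strict and that $Z_k$ vanish on the top rail involve only the dimension vectors of these columns. The signed count is therefore an integer combination of numbers covered by Lemma \ref{lem:ranks}.
\end{proof}

\subsection{Recipe for Arrays of Flags}\label{sec:recipe}

An \emph{array} is a rectangle of square cells, with a subset of $\{1,\dots,5\}$ attached to each pair of cells that share a side. A \emph{filling} assigns a flag in $\F_q^6$ to each cell, so that neighboring flags agree on the attached subset. Fillings are counted individually, not up to isomorphism.

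\begin{proposition}\label{prop:array}
There is an integer $c_1$ such that the number of fillings of any array with $T$ rows belongs to $\Sp_{c_1T}$. The number of columns is arbitrary.
\end{proposition}
\begin{proof}
Let the array have $L$ columns, and put $N=6L$. Let $\Omega$ be the set of pairs $(\varphi,F)$, where $\varphi\in\GL_N$ and $F$ is a $\varphi$-stable flag. For $J\subset\{1,\dots,N-1\}$, define an operator on functions on $\Omega$ by
\[
(K_Jf)(\varphi,F)=\sum_{F'}f(\varphi,F'),
\]
where $F'$ runs over the $\varphi$-stable flags which agree with $F$ on $J$. We say that an $R$-linear combination of products of at most $e$ such operators has \emph{depth} at most $e$.

By Burnside's lemma, the sum over $\Omega$ of $K_{J_1}\cdots K_{J_e}1$ is $|\GL_N|$ times a number of orbits from Lemma \ref{lem:sequences}. Hence
\begin{equation}\label{eq:depth}
\sum_{\Omega}D1\in\Sp_{e+1}\qquad\text{whenever $D$ has depth at most $e$.}
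\end{equation}
We shall construct $D$ of depth $O(T)$ for which this sum is a unit of $R$ times the number of fillings.

Let $P_i=K_J$ with $J$ the complement of $\{i\}$. An \emph{$i$-class} is a set of all the pairs in $\Omega$ with given $\varphi$ and given $F^j$ for $j\neq i$. Its elements correspond to the $\varphi$-stable lines in $F^{i+1}/F^{i-1}$. Thus it has $2$ elements if $\varphi$ has distinct eigenvalues on this quotient, $q+1$ elements if $\varphi$ is scalar on it, and one element otherwise. On each $i$-class, $P_i$ is the matrix with all entries $1$.

A product of operators $P_i$ whose indices differ pairwise by at least two is a single $K_J$. Expanding into monomials gives the following rule.
\begin{quote}
$(*)$ Let $D_1,\dots,D_s$ be noncommutative polynomials of degree at most $e$ in the $P_i$. If indices occurring in different $D_k$ differ by at least two, then $D_1\cdots D_s$ has depth at most $e$.
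\end{quote}
Below, ``bounded'' means bounded independently of $L$, $T$, and $q$.

\medskip\noindent{\bf Step 1: forcing a single eigenvalue.}
Let $\lambda_i$ be the eigenvalue of $\varphi$ on $F^i/F^{i-1}$. By Lagrange interpolation, there is a polynomial $\eta\in R[x]$ of degree at most three with
\[
\eta(0)=\eta(2)=0,\qquad\eta(1)=\eta(q+1)=1.
\]
The operator $\eta(P_i)$ vanishes on the $i$-classes with two elements. On every other $i$-class it fixes the constant functions, and $(\lambda_1,\dots,\lambda_N)$ is constant there. Hence $\eta(P_i)f=[\lambda_i=\lambda_{i+1}]f$ whenever $f$ depends only on $(\lambda_1,\dots,\lambda_N)$.

Apply $\eta(P_i)$ to the function $1$, first for all odd $i$ and then for all even $i$. This has depth at most six by $(*)$. The result is the indicator of the set $\Omega_0$ of pairs for which $\varphi=\lambda+\psi$, with $\lambda\in\F_q^\times$ and $\psi$ nilpotent. Since no operator changes $\varphi$, we work on $\Omega_0$ from now on.

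\medskip\noindent{\bf Step 2: testing an inclusion without changing the flag.}
For $0\leq a<b\leq N$, let $z_{a,b}$ be multiplication by $[\psi F^b\subset F^a]$. We have $z_{a,a+1}=1$. For $b\geq a+2$, we claim that
\begin{equation}\label{eq:window}
z_{a,b}=q^{-1}(P-q)\,z_{a+1,b}\,(P-1)\,z_{a+1,b}\,z_{a,b-1},\qquad P=P_{a+1}.
\end{equation}
We check this on each $(a+1)$-class. The operator $q^{-1}(P-q)(P-1)$ is zero on a class with one element. It is the identity on a class with $q+1$ elements, where $P^2=(q+1)P$. This proves the case $b=a+2$.

Let $b\geq a+3$. Then $z_{a,b}$ and $z_{a,b-1}$ are constant on each class. If $z_{a,b-1}=0$, both sides vanish. Otherwise $\psi F^{a+2}\subset F^a$, so the class has $q+1$ elements, and there are two cases.
\begin{itemize}
\item If $z_{a,b}=1$, then $z_{a+1,b}=1$ on the whole class, and the right side is the identity.
\item If $z_{a,b}=0$, then $z_{a+1,b}$ is nonzero on at most one element, since it forces $F^{a+1}=F^a+\psi F^b$. The matrix $P-1$ has zero diagonal, so the right side vanishes.
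\end{itemize}
This proves \eqref{eq:window}. By induction, $z_{a,b}$ is a noncommutative polynomial over $R$ in the $P_i$ with $a<i<b$, whose degree is bounded in terms of $b-a$.

Consequently, any product of distinct operators of the form $z_{a,b}$ or $1-z_{a,b}$ with $b-a\leq7$ is given on $\Omega_0$ by an operator of bounded depth. Indeed, we group the factors according to their form, to $b-a$, and to $a$ modulo $7$, and apply $(*)$ to each group.

\medskip\noindent{\bf Step 3: forcing equal Jordan blocks.}
Multiply by
\[
\prod_{j=6}^N z_{j-6,j}\ \prod_{j=7}^N(1-z_{j-7,j}).
\]
By induction on $j$, this is the indicator of the condition
\begin{equation}\label{eq:shift}
\psi F^j=F^{j-6}\qquad(6\leq j\leq N).
\end{equation}
The condition implies $\ker\psi^k=F^{6k}$, so $\psi$ has six Jordan blocks of size $L$. Call such $\varphi$ \emph{rectangular}. The number of rectangular $\varphi$ is
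\[
u_1=\frac{(q-1)\,|\GL_N|}{q^{36(L-1)}\,|\GL_6|},
\]
which is a unit of $R$.

Fix a rectangular $\varphi$ and put $H_k=\ker\psi^k$. Every flag $F$ containing all the $H_k$ is $\varphi$-stable. Through the isomorphisms $\psi^{k-1}:H_k/H_{k-1}\to H_1$, these flags correspond bijectively to the $L$-tuples $(G_1,\dots,G_L)$ of flags in the six-dimensional space $H_1$, where
\[
G_k^a=\psi^{k-1}F^{6(k-1)+a}.
\]
For $1\leq k<L$ and $1\leq a\leq5$, we have on these flags
\begin{equation}\label{eq:horizontal}
z_{6(k-1)+a,\,6k+a}=[G_k^a=G_{k+1}^a].
\end{equation}
In particular, the function obtained so far is the indicator of $G_1=\dots=G_L$.

\medskip\noindent{\bf Step 4: running through the rows.}
For $1\leq a\leq5$, the operator $P_{6(k-1)+a}$ preserves the set of flags containing all the $H_k$. It sums over the $q+1$ choices of $G_k^a$.

We recall a standard consequence of the Bruhat decomposition \cite{iwahori}. On functions on all flags of a vector space, the sum over the flags in relative position $w$ is the product of the operators $P_a-1$ along a reduced word for $w$. The sum over the flags which agree with a given one on $J$ is the sum of these products, for $w$ in the subgroup generated by the simple reflections $s_a$ with $a\notin J$.

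Given subsets $J_1,\dots,J_L\subset\{1,\dots,5\}$, consider the operator which sums over all $(G'_1,\dots,G'_L)$ such that $G'_k$ agrees with $G_k$ on $J_k$. By the preceding paragraph and $(*)$, it has bounded depth. We call it a \emph{transition}.

First apply the transition with all $J_k$ empty. The result is the constant function on $L$-tuples whose value is the number $u_2$ of flags in $\F_q^6$. Then go through the rows of the array. Impose the conditions within a row by \eqref{eq:horizontal}, and pass to the next row by the transition which the array prescribes. Each row has bounded depth. The sum of the final function over $\Omega$ is $u_1u_2$ times the number of fillings. Since $u_1u_2$ is a unit, \eqref{eq:depth} completes the proof.
\end{proof}

\begin{remark}
Step 1 can be checked by hand for $N=2$. The numbers of orbits on sequences of $1,2,3,4$ points of $\PP^1(\F_q)$ are $1,2,5,q+12$. Substituting these for $1,x,x^2,x^3$ in
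\[
\eta(x)=\frac{x(x-2)(x-q-1)}{q}+\frac{x(x-1)(x-2)}{(q+1)q(q-1)}
\]
gives $1/(q-1)$, which is $|\Omega_0|/|\GL_2|$.
\end{remark}

\subsection{Crossing a Point and a Line}\label{sec:crossing}

It is convenient to describe arrays by drawings.

\begin{definition}
A \emph{string} is a nonempty connected subset of $\mathbb{R}^2$ which is a finite union of closed segments and closed polygons, together with a number in $\{1,\dots,5\}$ called its \emph{rank}. A \emph{realization} of a finite family of strings assigns to each string a subspace of $\F_q^6$ whose dimension is its rank. Whenever two strings meet, one of their subspaces is required to contain the other.
\end{definition}

\begin{definition}
A \emph{tile} is a finite family of strings in a unit square with the following properties. One string of rank $3$, the \emph{background}, contains the boundary of the square. The other strings meet the boundary only at the midpoints of the sides, and each midpoint lies on exactly one of them. This string has rank $1$ at the left and right midpoints, and rank $2$ at the top and bottom midpoints.
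\end{definition}

In a realization of a tile, let $W$ be the subspace of the background. Let $a,a',B,B'$ be the subspaces at the left, right, top, and bottom midpoints, respectively. Then $a,a'$ are points and $B,B'$ are lines in the projective plane $\PP(W)$. The \emph{weight} of the tile is the number of its realizations, as a function of $(W,a,a',B,B')$. An $R$-linear combination of weights of tiles is called \emph{planar}.

\begin{proposition}\label{prop:crossing}
The following three functions are planar:
\begin{align*}
\On&=[a=a']\,[B=B']\,[a\subset B],\\
\Off&=[a=a']\,[B=B']\,[a\not\subset B],\\
\New&=[B=B'].
\end{align*}
\end{proposition}
\begin{proof}
Take the whole square as the background. A horizontal and a vertical segment across the square give $\On$. A vertical segment, together with two short segments at the left and right midpoints, gives $\New$. The construction for $\Off$ has three steps, and is shown in Figure \ref{fig:crossing}.

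\begin{figure}[h!]
\centering
\begin{tikzpicture}[scale=0.72,baseline=(current bounding box.center)]
\draw[fill=black!8] (0,-1) rectangle (6,5);
\foreach \y in {1,2,3}{
  \draw[thick] (-1,\y)--(1,\y);
  \draw[thick,dashed] (1,\y)--(3,\y);
  \draw[thick] (3,\y)--(5,\y);
  \draw[thick,dashed] (5,\y)--(7,\y);
  \foreach \x in {1,3,5}{\fill (\x,\y) circle (2.5pt);}
}
\draw[very thick] (2,0)--(2,4);
\draw[very thick] (4,0)--(4,4);
\draw[thick,dotted] (0,0)--(2,0) (2,4)--(4,4) (4,0)--(6,0);
\node[below] at (2,0) {$W'$};
\node[below] at (4,0) {$W''$};
\node at (-0.6,4.4) {$W$};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=0.38,baseline=(current bounding box.center)]
\draw (-6,-6) rectangle (6,6);
\foreach \r in {2,2.6,3.2}{
  \draw[thick] (0.8,\r)--(\r,\r)--(\r,-\r)--(0.8,-\r);}
\foreach \r in {2,2.6,3.2,3.8}{
  \draw[thick,dashed] (-0.8,\r)--(-\r,\r)--(-\r,-\r)--(-0.8,-\r);}
\draw[thick] (0.8,3.8)--(3.8,3.8)--(3.8,0.6);
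\draw[thick] (0.8,-3.8)--(3.8,-3.8)--(3.8,-0.6);
\draw[thick] (2,3.8)--(2,5)--(0,5)--(0,6);
\draw[thick] (2,-3.8)--(2,-5)--(0,-5)--(0,-6);
\draw[thick] (-6,0)--(2,0) (3.2,0)--(6,0);
\draw[fill=black!8] (-0.8,1.5) rectangle (0.8,4.3);
\draw[fill=black!8] (-0.8,-4.3) rectangle (0.8,-1.5);
\node at (0,2.9) {$\theta_1$};
\node at (0,-2.9) {$\theta_2$};
\node[left] at (-6,0) {$a$};
\node[right] at (6,0) {$a'$};
\node[above] at (0,6) {$B$};
\node[below] at (0,-6) {$B'$};
\end{tikzpicture}
\caption{A converter (left), and the tile of Step 2 with $j=1$ (right). The shaded rectangles are removed from the background. Solid parts of tracks have rank $1$ or $2$, and dashed parts have rank $4$ or $5$. The dotted segments impose complementarity.}
\label{fig:crossing}
\end{figure}

\medskip\noindent{\bf Step 1: the converter.}
A converter acts on $s$ parallel tracks, each with a number $e\in\{1,2\}$. We describe it in local coordinates. Remove the open rectangle $(0,6)\times(-1,s+2)$ from the background. Add the strings $\{2\}\times[0,s+1]$ and $\{4\}\times[0,s+1]$ of rank $3$, and call their subspaces $W'$ and $W''$. The tracks run horizontally at the heights $1,\dots,s$. Each track consists of four strings, covering
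\[
x\leq1,\qquad1\leq x\leq3,\qquad3\leq x\leq5,\qquad5\leq x,
\]
with ranks $e$, $e+3$, $e$, $e+3$, respectively. The first and the last continue outside the rectangle, where they meet the background. We call them the \emph{low end} and the \emph{high end}.

We require $W,W',W''$ to be pairwise complementary. This is achieved by a linear combination, using the M\"obius function of the lattice of subspaces:
\[
[W\cap W'=0]=\sum_{k=0}^3(-1)^kq^{\binom k2}\,\#\{U\subset W\cap W'\mid\dim U=k\}.
\]
The $k$th term adds a string of rank $k$ joining the strings of $W$ and $W'$, and nothing is added for $k=0$. For the three pairs we use the disjoint segments $[0,2]\times\{0\}$, $[2,4]\times\{s+1\}$, and $[4,6]\times\{0\}$.

Under this requirement, if the low end of a track carries $S\subset W$, the next three strings must carry
\[
S_1=S+W',\qquad S_2=S_1\cap W'',\qquad S_3=S_2+W.
\]
Thus $S_3/W=\theta(S)$, where
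\[
\theta:W\xrightarrow{\ \sim\ }\F_q^6/W'\xrightarrow{\ \sim\ }W''\xrightarrow{\ \sim\ }\F_q^6/W
\]
is the same isomorphism for all the tracks. There are $q^9$ choices of $W'$. For each of them, $W''$ is the graph of an arbitrary isomorphism $W\to W'$, and $\theta$ is this isomorphism followed by $W'\simeq\F_q^6/W$. Hence every isomorphism $\theta$ occurs exactly $q^9$ times.

\medskip\noindent{\bf Step 2: a loop with an overpass.}
Let $j\geq0$, and draw $j+3$ concentric closed tracks. The outermost has $e=2$, and the others have $e=1$. Pass all of them through one converter at the top and another at the bottom. Orient the converters so that the right halves of the tracks are the low ends and the left halves are the high ends. Then make three modifications.
\begin{enumerate}[(a)]
\item Extend the right half of the innermost track by a horizontal segment to the left midpoint of the square. This segment crosses the left halves of all the tracks.
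\item Cut a gap in the right half of the outermost track. Extend the upper piece to the top midpoint and the lower piece to the bottom midpoint, outside the loop.
\item Extend the right half of the second outermost track through this gap to the right midpoint.
\end{enumerate}
The crossings in (a) impose no condition, because $a\subset W$ and the subspaces of the left halves contain $W$.

Let $\theta_1$ and $\theta_2$ be the isomorphisms of the top and bottom converters, and put $g=\theta_2^{-1}\theta_1\in\GL(W)$. Every $g$ occurs $q^{18}|\GL_3|$ times. The three modified tracks impose $ga=a$, $gB=B'$, and $ga'=a'$. Each of the other $j$ tracks carries an arbitrary fixed point of $g$ in $\PP(W)$. Let $\nu(g)$ be the number of these fixed points. We conclude that
\begin{equation}\label{eq:moments}
\Phi_j=\sum_{g\in\GL(W)}[ga=a]\,[ga'=a']\,[gB=B']\,\nu(g)^j
\end{equation}
is planar.

Put $\varepsilon=(1-[a\subset B])(1-[a\subset B'])$. A factor $[a\subset B]$ is obtained by giving the string of $a$ a branch, in the upper left corner of the tile, which ends on the string of $B$. The lower left corner serves for $[a\subset B']$. Hence $\varepsilon\Phi_j$ is planar. The function $\varepsilon\,[a=a']$ is planar in the same way, starting from a horizontal segment and two short segments at the top and bottom midpoints.

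\medskip\noindent{\bf Step 3: retaining a unique fixed point.}
The number $\nu(g)$ is one of
\[
0,\quad1,\quad2,\quad3,\quad q+1,\quad q+2,\quad q^2+q+1.
\]
The difference between $1$ and each of the other six expressions is a unit of $R$. Therefore $[\nu(g)=1]$ is a polynomial in $\nu(g)$ over $R$. By \eqref{eq:moments}, $\varepsilon\Phi$ is planar, where
\[
\Phi=\#\{g\in\GL(W)\mid\nu(g)=1,\ ga=a,\ ga'=a',\ gB=B'\}.
\]

Clearly $\Phi=0$ unless $a=a'$. Suppose that $a=a'$ and $\varepsilon=1$. Then $W=a\oplus B$, and $B'$ is the graph of a linear map $\beta:B\to a$. The elements $g$ with $ga=a$ and $gB=B'$ are exactly those of the form
\[
g(u,v)=(\lambda u+\beta(Hv),\,Hv),\qquad\lambda\in\F_q^\times,\quad H\in\GL(B).
\]
An eigenvector $v$ of $H$ with eigenvalue $\kappa$ lifts to an eigenvector of $g$ if and only if $(\kappa-\lambda)u=\kappa\beta(v)$ has a solution $u\in a$. Thus $\nu(g)=1$ if and only if every eigenvector $v$ of $H$ has eigenvalue $\lambda$ and satisfies $\beta(v)\neq0$. There are two ways for this to happen.
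\begin{itemize}
\item $H$ has no eigenvector over $\F_q$. This gives $\alpha=q^2(q-1)^3/2$ pairs $(\lambda,H)$, for every $\beta$.
\item $\beta\neq0$, and $H-\lambda$ is a nonzero nilpotent map whose kernel differs from $\ker\beta$. There are $q-1$ choices of $\lambda$, $q$ choices of the kernel, and $q-1$ nilpotent maps with this kernel. This gives $\gamma=q(q-1)^2$ pairs.
\end{itemize}
Since $\beta=0$ means $B=B'$, we obtain
\[
\varepsilon\Phi=(\alpha+\gamma)\,\varepsilon\,[a=a']-\gamma\cdot\Off.
\]
As $\gamma$ is a unit of $R$, the function $\Off$ is planar.
\end{proof}

A \emph{table} is a rectangle of unit squares, each marked $\On$, $\Off$, or $\New$. A \emph{solution} of the table assigns a point of $\PP^2(\F_q)$ to every vertical edge and a line to every horizontal edge, so that in each square the marked function has the value $1$.

\begin{proposition}\label{prop:table}
There is an integer $c_2$ such that the number of solutions of any table with $w$ rows belongs to $\Sp_{c_2w}$.
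\end{proposition}
\begin{proof}
Fix expressions for the three functions as linear combinations of weights. Only finitely many tiles occur in them. Place one of these tiles in each square of the table. Unite all the backgrounds into one string, and unite the two other strings at each common midpoint. The number of realizations of the resulting family is the sum, over $W$ and over the points and lines on the edges, of the product of the weights.

By multilinearity, the number of solutions of the table, multiplied by the number of choices of $W$, is an $R$-linear combination of such numbers of realizations. The number of choices of $W$ is a unit. It therefore suffices to treat one assembled family.

There is $\delta>0$ such that disjoint strings of any assembled family are at distance greater than $\delta$. Indeed, points at distance less than $1$ lie in the same tile or in tiles that touch, and there are finitely many such pairs of tiles. Subdivide each unit square into $k\times k$ closed cells of diameter less than $\delta$, where $k$ is independent of the table. Define an array by requiring two cells with a common side to agree on the ranks of all the strings that meet both.

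The cells which meet a given string are connected through common sides. Hence a filling determines a subspace for each string. Two strings which meet have a cell in common, so these subspaces form a realization.

Conversely, the strings which meet a given cell meet each other pairwise. A realization thus determines a partial flag in each cell, whose type does not depend on the realization. The fillings which give this realization are obtained by completing these partial flags independently. So the number of fillings is a unit of $R$ times the number of realizations. The array has $kw$ rows, and Proposition \ref{prop:array} applies.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:kac}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We read a table from left to right, and regard each row as a register holding a point of $\PP^2(\F_q)$. Each column chooses one line. The marks $\On$ and $\Off$ require the register to be on or off this line, and keep its value. The mark $\New$ replaces its value by an arbitrary point. Squares not mentioned below receive $\On+\Off$, which keeps the value and imposes no condition. This is allowed by linearity.

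Suppose that four registers, not necessarily distinct, hold points $p_1\neq p_2$ and $p_3\neq p_4$ such that the lines $p_1p_2$ and $p_3p_4$ differ. Three columns write $p_1p_2\cap p_3p_4$ into another register. The first marks that register $\New$. The second puts it on a line with $p_1,p_2$, and the third puts it on a line with $p_3,p_4$. The only freedom is the line of the first column, which contributes a factor $q^2+q+1$.

We use $w=m+10$ registers. Four of them hold points $O,U,X_1,X_2$. Six columns require, for each pair of these points, a line through the pair and through neither of the other two. Thus the four points form a projective frame, which can be chosen in $|\PGL_3|$ ways. Take the affine coordinates in which $O=(0,0)$, $U=(1,1)$, and $X_1,X_2$ are the horizontal and vertical points at infinity. Store $Z=OU\cap X_1X_2$ in a fifth register.

We represent $x\in\F_q$ by the point $\langle x\rangle=(x,x)$. The next $m$ registers are required to lie on $OU$ and off $X_1X_2$. They represent an arbitrary $(x_1,\dots,x_m)\in\F_q^m$. Sums and products are given by von Staudt's constructions:
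\begin{align*}
(0,y)&=\langle y\rangle X_1\cap OX_2,&(x,x+y)&=(0,y)Z\cap\langle x\rangle X_2,\\
(1,y)&=\langle y\rangle X_1\cap UX_2,&(x,xy)&=(1,y)O\cap\langle x\rangle X_2,\\
\langle z\rangle&=(x,z)X_1\cap OU.&&
\end{align*}
For all $x,y,z$, and in every characteristic, each line here joins two distinct points and each intersection is of two distinct lines. Two temporary registers suffice for these operations.

Write each equation of $Y$ as $f=g$, where $f$ and $g$ have nonnegative integer coefficients. The last three registers hold the current monomial and the partial sums of $f$ and $g$. They are initialized from $O=\langle0\rangle$ and $U=\langle1\rangle$. After $f$ and $g$ are evaluated, one column requires $\langle f\rangle$, $\langle g\rangle$, and $X_1$ to lie on a line. There is exactly one such line if $f=g$, and none otherwise. The same registers are then reused for the next equation.

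The initial contents of the six registers not holding the frame or the unknowns are arbitrary, and are overwritten before they are used. Hence the number of solutions is
\[
|\PGL_3|\,(q^2+q+1)^{\ell}\,|Y(\F_q)|
\]
for some $\ell$ independent of $q$. By Proposition \ref{prop:table}, $|Y(\F_q)|\in\Sp_{c_2(m+10)}$. The first assertion follows with $c=11c_2$.

Every scheme of finite type over $\Z$ has a finite partition into affine locally closed subschemes. So the span (c) is contained in the span (a). Conversely, by Burnside's lemma, $M_d(q)\prod_v|\GL_{d(v)}|$ is the number of pairs consisting of a representation on the spaces $\F_q^{d(v)}$ and an automorphism of it. This is the point count of an affine scheme, so (a) and (c) coincide.

The span (c) is an $R$-algebra. By \eqref{eq:ks}, $M_d-I_d$ is a polynomial over $\Q$ in the $I_e$ with $e<d$, for every $d\neq0$. By induction, the $M_d$ and the $I_d$ generate the same algebra. Hence (b) coincides with (a) and (c).
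\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kac}]
By Theorem \ref{thm:main}, $\Sp_{2c}$ contains the point count of every system in two unknowns. Note also that a piecewise rational function of size $O(\sqrt q)$ is bounded. Indeed, each rational function which it uses for infinitely many $q$ must have degree at most zero.

(i) Let $Y$ consist of the equation $p=0$ and a lift to $\Z$ of a Weierstrass equation of an elliptic curve over $\F_p$. Put $t_k=p^k-|Y(\F_{p^k})|$. By Hasse's theorem, $t_k=\omega^k+\bar\omega^k$ for a complex number $\omega$ with $|\omega|=\sqrt p$. Thus
\[
|t_k|\leq2p^{k/2},\qquad t_{2k}=t_k^2-2p^k.
\]
The second relation shows that $t_k$ is unbounded. So $|Y(\F_q)|$ is not piecewise rational on the powers of $p$, and the same is true of some $M_d$. By \eqref{eq:ks} it is true of some $I_d$, and by \eqref{eq:descent} of some $A_d$.

(ii) For $k=1,2$, let $p+s_k(p)$ be the number of solutions of $y^2=x^3+kx$ in $\F_p$. If $p\equiv5\pmod8$, then $1$ is a square and $2$ is a nonsquare modulo $p$, and Jacobsthal's identity \cite{jacobsthal} gives
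\[
s_1(p)^2+s_2(p)^2=4p.
\]
There are infinitely many such primes. On them, $s_1$ and $s_2$ have size $O(\sqrt p)$ and cannot both be bounded. So some $M_d$ is not piecewise rational on the primes, and \eqref{eq:ks} gives the claim.

(iii) By \eqref{eq:ks}, an $R$-algebra containing all the $I_d$ contains $\Sp_{2c}$. For every prime $p$, it therefore contains the point count of the system $p=x=y=0$, which is the indicator of the powers of $p$. These are infinitely many idempotents. But a finitely generated commutative $R$-algebra is Noetherian, and so has only finitely many idempotents.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

We have shown that the numbers of two-parameter persistence modules with given dimension vectors generate the point counts of all schemes of finite type over $\Z$. The classification of \cite{eh} is independent of the coefficient field. On large grids, by contrast, even the number of indecomposables with one dimension vector need not be described by finitely many rational functions of $q$. Wild quivers without relations do not behave in this way.

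Three problems remain. First, the smallest height at which polynomiality fails is unknown, and we do not know whether it fails for two rails. Second, our proof produces a finite list of dimension vectors containing a counterexample, but does not identify one. Third, our theorems concern how many indecomposables there are. They do not decide whether the set of dimension vectors of indecomposables depends on the field.

\end{document}
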